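\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}^*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hilb}{\mathrm{Hilb}}
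\newcommand{\KK}{\mathrm{KK}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}

\title{Unclassifiably many actions of tensor categories on $\cO_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to an action of a unitary tensor category on a $\C$-algebra a new cocycle conjugacy invariant, its non-amenable spectrum. We use it to embed the homeomorphism problem for compact metric spaces into the classification of outer, $\cO_2$-absorbing actions on $\cO_2$, for every category that has a non-amenable module category. This applies to the Temperley--Lieb--Jones categories at every index greater than $4$, and to the $q$-deformations of all simply connected semisimple compact Lie groups. In particular, at every index greater than $4$, irreducible inclusions $\cO_2\subset\cO_2$ with principal graph $A_\infty$ are at least as hard to classify as compact metric spaces.
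\end{abstract}
\maketitle

\section*{Introduction}

Classification theorems for symmetries of operator algebras come with an amenability hypothesis, and they usually have a converse. Ocneanu proved that an amenable group has a unique outer action on the hyperfinite $\mathrm{II}_1$ factor, and Jones proved that a non-amenable group never does (\cite{Jon}). For $\C$-algebras, Gabe and Szab\'o classified amenable outer actions of groups on Kirchberg algebras by equivariant $\KK$-theory (\cite{GS}). Its simplest instance is the uniqueness of such actions on $\cO_2$ that absorb the trivial action on $\cO_2$ (\cite{Sz,Su}). Failures of classification for non-amenable groups were found, for example, by Gardella and Lupini (\cite{GL}).

The positive theory is now being extended to unitary tensor categories. Gir\'on Pacheco and Neagu developed the intertwining arguments (\cite{GN}), and equivariant $\KK$-theory is available (\cite{AKK}). Kitamura constructed outer actions on Kirchberg algebras (\cite{Kit}). Amenability of actions is studied in \cite{GKN}, where every countable category is shown to have an amenable, outer, $\cO_2$-absorbing action on $\cO_2$. A classification theorem for actions on Kirchberg algebras is announced in \cite{GN}.

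This paper concerns the converse. For a non-amenable group, the trivial action on $\mathbb C$ is non-amenable, and one can build on it by tensor products and Bernoulli shifts. For tensor categories these tools are missing. The category $\Rep(SU_q(2))$ is non-amenable for $0<q<1$, yet its action on $\mathbb C$ is amenable (\cite{GKN}), and two actions cannot be tensored. Growth arguments also fail for $q$ close to $1$, since no graph has square norm in $(4,4.026)$. For the same reason, Popa has conjectured that there are no irreducible hyperfinite subfactors with index in this interval (\cite{Po}). One might therefore expect that at small index there are too few actions on nuclear $\C$-algebras for classification to fail.

We show that it fails at every index above $4$, and that it fails badly. Amenability of module categories is defined in Section \ref{sec:modules}. For a group $\Gamma$ acting on $\Gamma/\Lambda$, it corresponds to amenability of $\Lambda$.

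\begin{introthm}\label{thm:A}
Let $\cC$ be a unitary tensor category with countably infinitely many simple objects. Suppose that $\cC$ has a non-amenable connected semisimple module category. Then one can assign to each non-empty compact metrisable space $Z$ an outer action $\alpha_Z$ of $\cC$ on $\cO_2$, absorbing the trivial action on $\cO_2$, such that
\[
\alpha_Z \text{ is cocycle conjugate to } \alpha_{Z'}\iff Z \text{ is homeomorphic to } Z'.
\]
\end{introthm}

All these actions are $\KK^{\cC}$-equivalent to zero, since they absorb $\cO_2$. To put Theorem \ref{thm:A} in perspective, homeomorphism of compact metric spaces is the most complicated orbit equivalence relation of a Polish group action (\cite{Zie}). Our assignment is explicit, although we do not discuss Borel parametrisations.

\begin{introthm}\label{thm:B}
The hypothesis of Theorem \ref{thm:A} holds for the following categories:
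\begin{enumerate}[label=(\roman*)]
\item the Temperley--Lieb--Jones categories with loop parameter $\delta>2$, and their even parts;
\item $\Rep(\mathbb G)$, for any separable compact quantum group $\mathbb G$ containing $SU_q(2)$ for some $0<|q|<1$; in particular $\Rep(G_q)$, for every non-trivial simply connected semisimple compact Lie group $G$ and every $0<q<1$;
\item $\Rep(\mathbb G)$, for any separable compact quantum group $\mathbb G$ which is not coamenable;
\item $\cD\boxtimes\cD^{\rev}$, for any non-amenable unitary tensor category $\cD$ with countably many simple objects.
\end{enumerate}
\end{introthm}

Case (i) can be phrased in terms of inclusions.

\begin{introcor}\label{cor:C}
Let $\lambda>4$. One can assign to each non-empty compact metrisable space $Z$ an irreducible unital inclusion $\cO_2\subset\cO_2$ with Watatani index $\lambda$ and principal graph $A_\infty$, in such a way that two of these inclusions are isomorphic if and only if the spaces are homeomorphic.
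\end{introcor}

The closest earlier results are for hyperfinite subfactors. Brothier and Vaes found unclassifiably many of them at index $6$ with a single standard invariant (\cite{BV}). Bisch and Nicoara found a continuum with principal graph $A_\infty$ at each integer index at least $5$ and each real index at least $20$ (\cite{BN}). Corollary \ref{cor:C} reaches all the way down to $4$, which is where the standard invariant stops being non-amenable.

The proof has three ingredients. First, an action divides the irreducible representations of the algebra into orbits. Equivariant completely positive maps define a closure operation on the orbits, and discarding the orbits in the closure of the free ones leaves the \emph{non-amenable spectrum}. Second, we show that an equivariant Toeplitz--Pimsner algebra remembers the topology of its coefficient algebra through this invariant, even though it is simple. The algebra is the one used by Kitamura (\cite{Kit}), following Kumjian (\cite{Kum}). Third, we need one non-amenable module category. For $SU_q(2)$ we use the equatorial Podle\'s sphere, in the form given by De Commer and Yamashita (\cite{DY}). Its graph is a line, of norm $2$, so its non-amenability cannot be seen from growth. To the best of our knowledge, the failure of equivariant injectivity for non-standard Podle\'s spheres was first observed by De Commer and De Ro (\cite{DD}). We give a direct proof, which also covers the even part.

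We do not prove that every non-amenable category satisfies the hypothesis of Theorem \ref{thm:A}, so the full converse to classification remains open. Our methods say nothing about the existence of hyperfinite subfactors.

Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:spectrum} introduces the invariant. Theorem \ref{thm:B} is proved in Section \ref{sec:modules}. We build the actions in Section \ref{sec:build} and compute their invariant in Section \ref{sec:compute}. Theorem \ref{thm:A} and Corollary \ref{cor:C} are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions and representations}
Throughout, $\cC$ is a unitary tensor category and its set $\Irr(\cC)$ of simple objects is countable. An \emph{action} of $\cC$ on a $\C$-algebra $A$ is a unitary tensor functor $F$ from $\cC$ to the non-degenerate $A$-$A$-correspondences, with $F(X)\boxtimes F(Y)\cong F(X\otimes Y)$. In the conventions of \cite{GN} this is an action of $\cC^{\rev}$. The action is \emph{outer} if $F$ is fully faithful. A \emph{cocycle conjugacy} is an isomorphism of the algebras, together with a compatible natural and monoidal family of unitaries between the correspondences (\cite{GN}).

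Let $\Rep(A)$ be the category of non-degenerate representations of $A$. It is a left $\cC$-module category through $X\otimes H:=F(X)\otimes_AH$. For $\xi\in F(X)$, define $L_\xi:H\to X\otimes H$ by $h\mapsto\xi\otimes h$. Then
\[
L_\xi^*L_\eta=\langle\xi,\eta\rangle,\qquad L_{a\xi b}=aL_\xi b,\qquad L_{\xi\boxtimes\eta}=L_\xi L_\eta,\qquad (1_X\otimes w)L_\xi=L_\xi w,
\]
where $a,b\in A$ and $w$ is an intertwiner. We abbreviate ``unital completely positive'' to ucp.

\subsection{Module categories}
Let $\cM$ be a semisimple left $\cC$-module $\C$-category with a countable set $V$ of simple objects. It is \emph{connected} if, for all $v,w\in V$, $w$ is contained in some $X\otimes v$. It gives an action $F_\cM$ on $c_0(V)$ with
\[
p_wF_\cM(X)p_v=\Hom(w,X\otimes v),
\]
where the $p_v$ are the minimal projections. We identify $v$ with the corresponding character of $c_0(V)$, so that $X\otimes v$ is the finite-dimensional Hilbert space $F_\cM(X)p_v$.

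The \emph{regular} module category is $\cM=\cC$. We write $\Hilb(\cC)=\Rep(c_0(\Irr(\cC)))$. Its objects are the sums $N=\bigoplus_{Y\in\Irr(\cC)}N_Y\otimes Y$, where the $N_Y$ are Hilbert spaces. Given any action on $A$ and $H\in\Rep(A)$, put $N\otimes H=\bigoplus_YN_Y\otimes(Y\otimes H)$ and
\[
W(H)=\prod_{Y\in\Irr(\cC)}\cB(Y\otimes H).
\]
This algebra contains the image of $A$. An element $T\in W(H)$ acts on $N\otimes H$ by $T_N=\bigoplus_Y1\otimes T_Y$, naturally in $N$. For $\xi,\eta\in F(X)$, define $T^{\xi,\eta}\in W(H)$ by
\begin{equation}\label{eq:Wtranslate}
(T^{\xi,\eta})_N=L_\xi^*\,T_{X\otimes N}\,L_\eta .
\end{equation}

\subsection{Toeplitz--Pimsner algebras}\label{sec:toeplitz}
Let $E$ be a non-degenerate $A$-$A$-correspondence with Fock module $\cF=\bigoplus_{k\ge0}E^{\boxtimes k}$. The Toeplitz--Pimsner algebra $B$ is generated by $A$ and the creation operators $S_e$, $e\in E$, on $\cF$. It is nuclear if $A$ is (\cite{Kat}), and $A$ contains an approximate unit for $B$.

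By its universal property (\cite{Pim,Kat}), a representation of $B$ is the same as some $H\in\Rep(A)$ together with an isometric $A$-intertwiner $s_H:E\otimes H\to H$. Here $S_eh=s_H(e\otimes h)$. Put
\[
P=1-s_Hs_H^*,\qquad H_0=PH\in\Rep(A).
\]
The Wold decomposition says that $H\cong(\cF\otimes H_0)\oplus H_\infty$, where $s$ is unitary on $H_\infty$. Both summands are invariant under the commutant of $B$, and the commutant of $B$ on the first is identified with the commutant of $A$ on $H_0$.

\section{The non-amenable spectrum}\label{sec:spectrum}

Fix an action $F$ on $A$. If $H$ is irreducible, then the left inverse of $X\otimes-$ is a state on the commutant of $X\otimes H$ which satisfies a Pimsner--Popa inequality. So this commutant is finite-dimensional, and $X\otimes H$ is a finite sum of irreducibles.

The \emph{orbit} of $H$ is the set of classes of irreducible summands of the representations $X\otimes H$, $X\in\cC$. By Frobenius reciprocity, the orbits partition the spectrum of $A$. Each orbit is the set of simple objects of a connected semisimple module category. We call the orbit \emph{free} if this module category is equivalent to the regular one.

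For a set $\cS$ of orbits, let $M_\cS=\prod\cB(H)$, where $H$ runs through representatives of all the members of the orbits in $\cS$. This algebra contains the image of $A$. An element $T\in M_\cS$ defines an operator $T_H$ on every finite direct sum $H$ of such representations, and these operators commute with intertwiners. For $\xi,\eta\in F(X)$, define $T^{\xi,\eta}\in M_\cS$ by
\[
(T^{\xi,\eta})_H=L_\xi^*\,T_{X\otimes H}\,L_\eta .
\]
For a single orbit $\fo$ we write $M_\fo$.

\begin{defn}\label{def:prec}
We write $\fo\prec\cS$ if there is a ucp map $\Phi:M_\cS\to M_\fo$ such that
\[
\Phi(a)=a\quad\text{and}\quad\Phi(T^{\xi,\eta})=\Phi(T)^{\xi,\eta}
\]
for all $a\in A$, $T\in M_\cS$, $X\in\cC$ and $\xi,\eta\in F(X)$. The \emph{non-amenable spectrum} of the action is the set
\[
\Omega=\{\fo:\ \fo\not\prec\{\text{free orbits}\}\},
\]
equipped with the relation $\prec$ between its elements and its subsets.
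\end{defn}

If $\fo\prec\cS$ and $\cS\subset\cS'$, then $\fo\prec\cS'$. A ucp map fixing $A$ is an $A$-bimodule map, and $T^{\xi a,\eta b}=a^*T^{\xi,\eta}b$. It is therefore enough to check the second condition for $\xi,\eta$ in a set that generates $F(X)$ as a right Hilbert module.

A cocycle conjugacy identifies the representation categories and the operators $L_\xi$. Hence $(\Omega,\prec)$ is a cocycle conjugacy invariant.

\section{Non-amenable module categories}\label{sec:modules}

Let $\cM$ be a semisimple module category with simple objects $V$. We regard $\ell^2(V)$ as a representation of $c_0(V)$.

\begin{defn}\label{def:amen}
The module category $\cM$ is \emph{amenable} if there are states $(\psi_v)_{v\in V}$ on $W(\ell^2(V))$ such that $\psi_v(p_v)=1$ and
\begin{equation}\label{eq:invariant}
\psi_v(T^{\xi,\eta})=\sum_{w\in V}\langle\xi,p_w\eta\rangle\,\psi_w(T)
\end{equation}
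for all $v\in V$, $X\in\cC$, $\xi,\eta\in X\otimes v$ and $T\in W(\ell^2(V))$.
\end{defn}

The regular module category is amenable. Indeed, let $\psi_v$ be the vector state of the component $T_v$ at the one-dimensional subspace $v\otimes1_\cC\subset v\otimes\ell^2(\Irr(\cC))$.

\subsection{Means}
Let $b=(b_Y:U\otimes Y\to U'\otimes Y)_{Y\in\cC}$ be a uniformly bounded natural family of morphisms of $\cC$. We write $1_X\otimes b=(1_X\otimes b_Y)_Y$ and $b\otimes1_X=(b_{X\otimes Y})_Y$. A morphism $f:U\to U'$ is identified with the family $(f\otimes1_Y)_Y$.

\begin{lemma}\label{lem:mean}
Suppose that $\cM$ is amenable. Then one can assign, linearly, to each such family $b$ a family of morphisms $\Lambda(b)_m:U\otimes m\to U'\otimes m$, natural in $m\in\cM$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ is unital and positive when $U=U'$;
\item $\Lambda(fbg)=f\Lambda(b)g$ for morphisms $f,g$ of $\cC$;
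\item $\Lambda(1_X\otimes b)_m=1_X\otimes\Lambda(b)_m$;
\item $\Lambda(b\otimes1_X)_m=\Lambda(b)_{X\otimes m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in F_\cM(U')$ and $\eta\in F_\cM(U)$, let $b^{\xi,\eta}=(L_\xi^*(b_Y\otimes1)L_\eta)_Y\in W(\ell^2(V))$. For $v\in V$, define $\Lambda(b)_v$ by
\[
\langle\xi,\Lambda(b)_v\eta\rangle=\psi_v(b^{\xi,\eta}),\qquad\xi\in U'\otimes v,\quad\eta\in U\otimes v .
\]
As $b^{p_w\xi,\eta}=b^{\xi,p_w\eta}$, this is a morphism of $\cM$. Extend it to all objects by naturality. Properties (i) and (ii) are immediate. Property (iii) follows from
\[
(1_X\otimes b)^{\zeta\boxtimes\xi,\,\zeta'\boxtimes\eta}=b^{\xi,\,\langle\zeta,\zeta'\rangle\eta},
\]
and (iv) follows from $(b\otimes1_X)^{\xi\boxtimes\zeta,\,\eta\boxtimes\zeta'}=(b^{\xi,\eta})^{\zeta,\zeta'}$ and \eqref{eq:invariant}.
\end{proof}

A unitary tensor functor $\varphi:\cD\to\cC$ is \emph{dominant} if every object of $\cC$ is a subobject of some $\varphi(U)$.

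\begin{lemma}\label{lem:dominant}
Let $\varphi:\cD\to\cC$ be dominant. If $\cM$ is connected and non-amenable over $\cC$, then it is connected and non-amenable over $\cD$.
\end{lemma}

\begin{proof}
Connectedness is clear. The map $T\mapsto(T_{\varphi(Y)})_{Y\in\Irr(\cD)}$ is a unital $^*$-homomorphism between the two versions of $W(\ell^2(V))$. It fixes $c_0(V)$, and it commutes with \eqref{eq:Wtranslate} for $\xi,\eta\in F_\cM(\varphi(U))$. If $j:X\to\varphi(U)$ is an isometry, then $T^{\xi,\eta}=T^{j\xi,j\eta}$ for $\xi,\eta\in F_\cM(X)$. So states satisfying Definition \ref{def:amen} over $\cD$ pull back to states satisfying it over $\cC$.
\end{proof}

\subsection{The Podle\'s module}
Let $0<q<1$ and $\delta=q+q^{-1}$. Let $\cT$ be a Temperley--Lieb--Jones category. It is generated by an object $X$ and a morphism $R:1\to X\otimes X$ with
\[
R^*R=\delta,\qquad(R^*\otimes1_X)(1_X\otimes R)=\varepsilon1_X,
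\]
for a fixed sign $\varepsilon$. The two signs give the categories $\Rep(SU_{\pm q}(2))$. The simple objects $X_n$, $n\ge0$, have dimensions $d_n=(q^{-n-1}-q^{n+1})/(q^{-1}-q)$. The even part $\cT_{\ev}$ is the full subcategory spanned by the $X_{2n}$. We write $X^k$ for $X^{\otimes k}$.

Put $\mu_n=q^n+q^{-n}$ for $n\in\mathbb Z$. Let $X$ act on finite-dimensional $\mathbb Z$-graded Hilbert spaces by $X\otimes v=(v+1)\oplus(v-1)$. Then $X^k\otimes v$ has an orthonormal basis of paths $(x_0,\dots,x_k)$ in $\mathbb Z$ with $x_0=v$, in which the rightmost tensor factor makes the first step. Choose signs with $\varepsilon_{vw}\varepsilon_{wv}=\varepsilon$ for neighbours $v,w$, and let
\[
R\otimes1_v=\sum_{w=v\pm1}\varepsilon_{vw}(\mu_w/\mu_v)^{1/2}\,(v,w,v).
\]
Since $\mu_{v+1}+\mu_{v-1}=\delta\mu_v$, the relations of $\cT$ hold. We obtain a connected $\cT$-module category $\mathcal P$ (\cite{DY}). Its even vertices form a connected $\cT_{\ev}$-module category $\mathcal P_{\ev}$.

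\begin{prop}\label{prop:podles}
Neither $\mathcal P$ nor $\mathcal P_{\ev}$ is amenable.
\end{prop}

\begin{proof}
We construct a flow on the regular module, and show that a mean would carry it to an impossible flow on $\mathbb Z$.

Let $d_{-1}=0$ and
\[
t_n=\frac1{d_nd_{n+1}}\sum_{k=0}^nq^{k+1}d_k\qquad(n\ge0).
\]
As $d_{n+1}\ge n+1$ and $d_k\le d_n$, we have $0\le t_n\le1$. Since $qd_n-d_{n-1}=q^{n+1}$,
\begin{equation}\label{eq:flowN}
d_{n+1}t_n+d_{n-1}(1-t_{n-1})=qd_n .
\end{equation}
Define a natural family of positive contractions $a_Y$ on $X\otimes Y$ as follows. On $X\otimes X_n=X_{n+1}\oplus X_{n-1}$, it is $t_n$ on the first summand and $1-t_{n-1}$ on the second, which is absent for $n=0$.

Put $b=1_X\otimes a$ and $c=a\otimes1_X$. The component of $R\otimes1_{X_n}$ in $X\otimes X_{n\pm1}\subset X^2\otimes X_n$ has squared norm $d_{n\pm1}/d_n$. On this component $b+c$ acts as $1$. Together with \eqref{eq:flowN}, and writing $R_2=1_X\otimes R\otimes1_X$, this gives
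\begin{equation}\label{eq:bc}
(b+c)R=R,\qquad R^*bR=q,\qquad R_2^*(1_{X^2}\otimes c)R_2=q\,1_{X^2}.
\end{equation}
The third identity is the second one applied at the objects $X\otimes Y$. Moreover, $1_{X^2}\otimes b$ and $c\otimes1_{X^2}$ commute with $R_2R_2^*$; for the latter this is the naturality of $a$. All these relations make sense in $\cT_{\ev}$, after restricting to even $Y$.

Suppose that $\mathcal P$ or $\mathcal P_{\ev}$ is amenable, and let $\Lambda$ be as in Lemma \ref{lem:mean}. For even $v$, the positive contractions $\Lambda(b)_v$ and $\Lambda(c)_v$ act on paths $(v,w,u)$ and can only change the middle vertex. Now consider paths $(x_0,\dots,x_4)$ with $x_0$ even. By Lemma \ref{lem:mean}, the operator $\Lambda(b)$ acting on $(x_0,x_1,x_2)$ and the operator $\Lambda(c)$ acting on $(x_2,x_3,x_4)$ both preserve the range of $R_2$. This range is spanned by the vectors
\[
\sum_{u=w\pm1}\varepsilon_{wu}\,\mu_u^{1/2}\,(x_0,w,u,w,x_4).
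\]
Every path occurring here has $x_1=x_3$, so $\Lambda(b)$ and $\Lambda(c)$ are diagonal. Each of the displayed vectors is then an eigenvector of both. It follows that on the path $(v,w,u)$ the entry of $\Lambda(b)$ is a number $\beta(v,w)\in[0,1]$ independent of $u$, and the entry of $\Lambda(c)$ is a number $\gamma(w,u)\in[0,1]$ independent of $v$.

Applying $\Lambda$ to \eqref{eq:bc}, we find, for even $v$ and odd $w$,
\[
\beta(v,v\pm1)+\gamma(v\pm1,v)=1,\qquad\sum_{w'=v\pm1}\mu_{w'}\beta(v,w')=q\mu_v,\qquad\sum_{u=w\pm1}\mu_u\gamma(w,u)=q\mu_w .
\]
Let $r_n\in[0,1]$ be the value, of $\beta$ or $\gamma$, on the edge from $n$ to $n+1$. Then
\[
\mu_{n+1}r_n+\mu_{n-1}(1-r_{n-1})=q\mu_n\qquad(n\in\mathbb Z).
\]
The non-negative numbers $j_n=\mu_n\mu_{n+1}r_n$ therefore satisfy
\[
j_n-j_{n-1}=\mu_n(q\mu_n-\mu_{n-1})=-(q^{-1}-q)(1+q^{2n})\le-(q^{-1}-q).
\]
This forces $j_n\to-\infty$, a contradiction.
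\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
All the listed categories have infinitely many simple objects.

(i) This is Proposition \ref{prop:podles}.

(ii) Restriction to a closed quantum subgroup is dominant, so Lemma \ref{lem:dominant} applies. The quantum group $G_q$ contains a copy of $SU_{q'}(2)$ for each simple root, where $q'$ is a positive power of $q$.

(iii) Take the module category with one simple object given by the fibre functor. Then $W(\mathbb C)=\ell^\infty(\widehat{\mathbb G})$, and \eqref{eq:invariant} says that $\psi$ is an invariant mean on $\widehat{\mathbb G}$. By \cite{Tom}, such a mean exists only if $\mathbb G$ is coamenable.

(iv) Let $\cD\boxtimes\cD^{\rev}$ act on $\cD$ by left and right multiplication, and suppose that this module category is amenable. For a bounded natural family $b$ on $\cD$, put $m(b)=\Lambda(b\boxtimes1)_{1_\cD}$, which is a morphism of $\cD$. For $X'=1\boxtimes X$ we have $1_{X'}\otimes(b\boxtimes1)=(b\boxtimes1)\otimes1_{X'}$. So Lemma \ref{lem:mean} gives $\Lambda(b\boxtimes1)_X=m(b)\otimes1_X$. Applying the lemma to $X\boxtimes1$, we get
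\[
m(b\otimes1_X)=m(b)\otimes1_X,\qquad m(1_X\otimes b)=1_X\otimes m(b).
\]
Also, $m$ is unital, positive and bimodular over the morphisms of $\cD$. Thus $m$ is an invariant mean on $\cD$ in the sense of Neshveyev and Yamashita. By \cite[Section 5]{NY}, such a mean exists only if $\cD$ is amenable.
\end{proof}

\section{Building the actions}\label{sec:build}

From now on $\Irr(\cC)$ is infinite, and $\cM$ is a connected non-amenable module category with simple objects $V$. Let $L$ be a compact metrisable space whose set $D$ of isolated points is dense. Put
\[
A=\big(c_0(V)\otimes C(L)\big)\oplus c_0(\Irr(\cC)),\qquad F=\big(F_\cM\otimes C(L)\big)\oplus F_\cC .
\]
We call the elements of $(F_\cM(X)\otimes1)\oplus F_\cC(X)$ \emph{constant}. They generate $F(X)$ as a right module. The algebra $A$ acts faithfully on
\[
K_0=\big(\ell^2(V)\otimes\ell^2(D)\big)\oplus\ell^2(\Irr(\cC)).
\]
We let $K=K_0\otimes\ell^2(\N)$.

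\subsection{The correspondence}
For $H\in\Rep(A)$, let $\Gamma(H)\in\Hilb(\cC)$ be the object whose multiplicity space at $Y$ is the Hilbert space underlying $\overline Y\otimes H$. Define
\[
E=\bigoplus_{Y\in\Irr(\cC)}(Y\otimes K)\otimes_{\mathbb C}F(\overline Y),
\]
with $A$ acting on the left on $Y\otimes K$ and on the right on $F(\overline Y)$. Then
\begin{equation}\label{eq:EH}
E\otimes H=\Gamma(H)\otimes K .
\end{equation}

Frobenius reciprocity, normalised to be unitary, identifies $\Hom(\overline Y,\overline{Y'}\otimes X)$ with $\Hom(Y',X\otimes Y)$. These are the maps defining the regular half-braiding (\cite{NY2}). They give unitaries
\[
\Gamma(X\otimes H)\cong X\otimes\Gamma(H),\qquad u_X:E\boxtimes F(X)\to F(X)\boxtimes E,
\]
which are natural, multiplicative in $X$, and correspond to each other under \eqref{eq:EH}.

Let $B$ be the Toeplitz--Pimsner algebra of $E$. It carries an action of $\cC$ with $F_B(X)=F(X)\boxtimes B$ (\cite{Kit}; see also \cite[Section 7]{GKN}). The generator $S_e$ acts on the left by inserting $e$, applying $u_X$, and then multiplying $E$ into $B$. This operator is adjointable because $A$ acts on $F(X)$ by compact operators. On representations, the action is given by
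\begin{equation}\label{eq:sXH}
X\otimes H=F(X)\otimes_AH,\qquad s_{X\otimes H}=(1_X\otimes s_H)(u_X\otimes1_H).
\end{equation}
In particular, $(X\otimes H)_0=X\otimes H_0$.

\begin{lemma}\label{lem:simple}
The algebra $B$ is separable, nuclear, simple and non-unital.
\end{lemma}

\begin{proof}
As $A$ is separable, nuclear and non-unital, only simplicity needs a proof. Let $\mathbb E:B\to A$ be the compression to the summand $A$ of $\cF$. For $k\in K_0$ and $a\in A$, put $e_n=(k\otimes\delta_n)\otimes a\in K\otimes A\subset E$. Then $\langle e_n,e\rangle\to0$ for every $e\in E$. Checking on monomials, we get
\[
S_{e_n}^*bS_{e_n}\longrightarrow\langle k,\mathbb E(b)k\rangle\,a^*a\qquad(b\in B).
\]
Let $b$ be a non-zero positive element of a closed ideal $I$. Some $\xi\in E^{\boxtimes m}$ satisfies $\mathbb E(S_\xi^*bS_\xi)=\langle\xi,b\xi\rangle\ne0$. Since $K_0$ is faithful, the limit above shows that $a^*a\in I$ for all $a\in A$. Hence $I=B$.
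\end{proof}

\subsection{The orbits}
Let $\fB=B\otimes\cO_2$, and let $\beta_L$ be the tensor product of $F_B$ with the trivial action on $\cO_2$. We regard $F(X)$ as a subspace of the correspondence $\beta_L(X)$, which it generates as a right module.

Let $H$ be an irreducible representation of $\fB$. By the Wold decomposition, either $H_0=0$, or $H=\cF\otimes H_0$ with $H_0$ irreducible over $A\otimes\cO_2$. In the latter case, $H_0$ is the product of a character of $A$ and an irreducible representation $(\sigma,H_\sigma)$ of $\cO_2$. Write $\cF_{v,t}$ for the representation of $B$ induced from the character $(v,t)\in V\times L$. Write $H_*$ for the one induced from the character $1_\cC\in\Irr(\cC)$. By \eqref{eq:sXH}, the orbits of $\beta_L$ are:
\begin{enumerate}[label=(\alph*)]
\item $\fo_{t,\sigma}=\{\cF_{v,t}\otimes H_\sigma:v\in V\}$ for $t\in L$, with module category $\cM$;
\item $\fo_{*,\sigma}=\{(Y\otimes H_*)\otimes H_\sigma:Y\in\Irr(\cC)\}$, which is free;
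\item orbits of representations for which $s_H$ is unitary, which we call \emph{coisometric}.
\end{enumerate}

\begin{prop}\label{prop:corner}
There is an outer action $\alpha^L$ on $\cO_2$, absorbing the trivial action on $\cO_2$, whose stabilisation $\alpha^L\otimes\id_{\mathbb K}$ is cocycle conjugate to $\beta_L$. Homeomorphic spaces $L$ give cocycle conjugate actions $\alpha^L$.
\end{prop}

\begin{proof}
Let $Y,Y'$ be simple and $H=H_*\otimes H_\sigma$. An adjointable bimodule map $\beta_L(Y)\to\beta_L(Y')$ induces an intertwiner $Y\otimes H\to Y'\otimes H$. It is determined by this intertwiner, because $H$ is faithful. As the orbit of $H$ is free, $\beta_L$ is outer.

Let $p\in A$ be the minimal projection at $1_\cC\in\Irr(\cC)$. By Lemma \ref{lem:simple} and Kirchberg's absorption theorem (\cite{KP}), $p\fB p=pBp\otimes\cO_2\cong\cO_2$. Since $p$ is full, $\alpha^L(X)=p\beta_L(X)p$ defines an outer action on this corner. It has the trivial action on $\cO_2\cong\cO_2\otimes\cO_2$ as a tensor factor.

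The algebra $\fB$ is separable, simple, purely infinite and non-unital, so it is stable (\cite{Zh}). Therefore $\fB p\cong\ell^2(\N)\otimes p\fB p$ as Hilbert modules (\cite{Br}), and this identifies $\beta_L$ with $\alpha^L\otimes\id_{\mathbb K}$. Finally, a homeomorphism preserves isolated points. So it transports $A$, $K$, $E$ and $p$, and with them $\alpha^L$.
\end{proof}

\section{Computing the spectrum}\label{sec:compute}

For a set $\cS$ of orbits of $\beta_L$, put
\[
L(\cS)=\{t\in L:\ \fo_{t,\sigma}\in\cS\text{ for some }\sigma\}.
\]

\begin{theorem}\label{thm:spectrum}
The non-amenable spectrum of $\beta_L$ consists exactly of the orbits $\fo_{t,\sigma}$. For any set $\cS$ of orbits, $\fo_{t,\sigma}\prec\cS$ if and only if $t\in\overline{L(\cS)}$.
\end{theorem}

We prove this in three lemmas. Fix a free ultrafilter $\omega$ on $\N$. Limits along $\omega$ are taken in the weak operator topology.

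We will use the following standard fact. If $\kappa:\cB(H_1)\to\cB(H_2)$ is ucp, but not necessarily normal, then applying it to matrix entries defines a ucp map
\[
\id\otimes\kappa:\cB(H\otimes H_1)\to\cB(H\otimes H_2).
\]
This map is compatible with left and right multiplication by operators on the first leg.

\begin{lemma}\label{lem:closure}
If $t\in\overline{L(\cS)}$, then $\fo_{t,\sigma}\prec\cS$.
\end{lemma}

\begin{proof}
Choose $\fo_{t_n,\sigma_n}\in\cS$ with $t_n\to t$. By \eqref{eq:EH}, the representation of $A$ obtained by tensoring $E$ with the character $(v,t')$ does not depend on $t'\in L$. So all the Hilbert spaces $\cF_{v,t'}$, $t'\in L$, are identified with a single space $\cF_v$.

Under this identification, the operator by which $b\in B$ acts is norm continuous in $t'$. It suffices to see this for $b\in A$ and $b=S_e$, and these depend on $t'$ only on the one-dimensional vacuum summand. Moreover, for constant $\xi$, the operator
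\[
L_\xi:\cF_v\to X\otimes\cF_v=\bigoplus_w\Hom(w,X\otimes v)\otimes\cF_w
\]
does not depend on $t'$.

As $\cO_2$ is simple, Arveson's theorem gives ucp maps $\kappa_n:\cB(H_{\sigma_n})\to\cB(H_\sigma)$ with $\kappa_n\sigma_n=\sigma$. For $T\in M_\cS$, let $T_{v,n}$ be its component on $\cF_{v,t_n}\otimes H_{\sigma_n}$, and put
\[
\Phi(T)_v=\lim_{n\to\omega}(\id\otimes\kappa_n)(T_{v,n}).
\]
This is a ucp map into $M_{\fo_{t,\sigma}}$. It fixes $\fB$ by norm continuity, and it commutes with $T\mapsto T^{\xi,\eta}$ for constant $\xi,\eta$.
\end{proof}

\begin{lemma}\label{lem:separate}
If $t\notin\overline{L(\cS)}$, then $\fo_{t,\sigma}\not\prec\cS$.
\end{lemma}

\begin{proof}
Suppose that $\Phi:M_\cS\to M_{\fo_{t,\sigma}}$ is as in Definition \ref{def:prec}. We show that $\cM$ is amenable.

For $H\in\Rep(\fB)$, \eqref{eq:EH} decomposes $E\otimes H$ as
\[
\big((\Gamma(H)\otimes\ell^2(V))\otimes\ell^2(D\times\N)\big)\ \oplus\ \big((\Gamma(H)\otimes\ell^2(\Irr(\cC)))\otimes\ell^2(\N)\big).
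\]
For $T\in W(\ell^2(V))$, put
\[
\theta(T)_H=s_H\big((T_{\Gamma(H)}\otimes1)\oplus0\big)s_H^* .
\]
These operators commute with $\fB$-intertwiners. So $\theta$ is a $^*$-homomorphism $W(\ell^2(V))\to M_\cS$, and $\theta(p_v)=p_v(1-P)$. By \eqref{eq:sXH} and the identification $\Gamma(X\otimes H)\cong X\otimes\Gamma(H)$, we have
\[
\theta(T^{\xi,\eta})=\theta(T)^{\xi,\eta}\qquad(\xi,\eta\in F_\cM(X)).
\]

Fix a unit vector $\zeta\in H_\sigma$. Let $\omega_v$ be the vector state on $M_{\fo_{t,\sigma}}$ given by the tensor product of the vacuum vector of $\cF_{v,t}$ with $\zeta$. For $\eta\in X\otimes v$, the operator $L_\eta$ sends the vacuum vector at $v$ to the sum over $w$ of $p_w\eta$ tensored with the vacuum vector at $w$. Hence the states $\omega_v$ satisfy the analogue of \eqref{eq:invariant}. It follows that the positive contractive functionals $\psi_v=\omega_v\circ\Phi\circ\theta$ satisfy \eqref{eq:invariant}.

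It remains to check that $\psi_v(p_v)=1$. Choose $f\in C(L)$ with $0\le f\le1$, $f(t)=1$ and $f=0$ on $L(\cS)$. Then $p_v\otimes f$ vanishes on $H_0$ for every member $H$ of an orbit in $\cS$, whichever of the types (a)--(c) the orbit has. So $p_v\otimes f\le p_v(1-P)$ in $M_\cS$. As $\Phi$ fixes $\fB$,
\[
\psi_v(p_v)\ge\omega_v(p_v\otimes f)=f(t)=1 .
\]
Thus the $\psi_v$ are states as in Definition \ref{def:amen}, which contradicts the choice of $\cM$.
\end{proof}

\begin{lemma}\label{lem:coisometric}
If $\fo$ is coisometric, then $\fo\prec\{\fo_{*,\sigma}\}$ for any $\sigma$.
\end{lemma}

\begin{proof}
We first construct a map for the algebra $B$, and then deal with the factor $\cO_2$.

\emph{Step 1.} Let $H_K=\cF\otimes K\in\Rep(B)$. Since $B$ is simple, Arveson's theorem gives a ucp map $\kappa:\cB(H_*)\to\cB(H_K)$ fixing $B$. Define $\tilde\kappa:W(H_*)\to W(H_K)$ by
\[
L_\xi^*\,\tilde\kappa(T)_Y\,L_\eta=\kappa(L_\xi^*\,T_Y\,L_\eta),\qquad\xi,\eta\in F_B(Y).
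\]
If $0\le T\le1$, then any matrix $[\kappa(L_{\xi_i}^*T_YL_{\xi_j})]$ lies between $0$ and $[\langle\xi_i,\xi_j\rangle]$. So $\tilde\kappa$ is well defined, and the same argument applied to matrices over $W(H_*)$ shows that it is ucp. It fixes $B$. The defining formula also holds for non-simple $Y$, whence
\[
\tilde\kappa(T^{\xi,\eta})=\tilde\kappa(T)^{\xi,\eta}.
\]

\emph{Step 2.} Let $H\in\Rep(B)$ have $s_H$ unitary. For $k\ge0$, let $J_k$ be the isometric $A$-intertwiner
\[
H\cong E^{\boxtimes(k+1)}\otimes H=E^{\boxtimes k}\otimes(\Gamma(H)\otimes K)\cong\Gamma(H)\otimes(E^{\boxtimes k}\otimes K)\subset\Gamma(H)\otimes H_K .
\]
The first isomorphism comes from $s_H$, and the second from the unitaries $u_Y$. The ranges of the $J_k$ are orthogonal, and \eqref{eq:sXH} gives
\[
J_{k+1}S_e=S_eJ_k,\qquad S_e^*J_{k+1}=J_kS_e^*,\qquad S_e^*J_0=0 .
\]
Therefore the isometries $I_n=n^{-1/2}\sum_{k<n}J_k$ satisfy $\|I_nb-bI_n\|\to0$ for all $b\in B$.

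Each $J_k$ is built from natural isomorphisms of module functors. So $I_n$ is natural for $B$-intertwiners, and the isometry $I_n$ for $X\otimes H$ is $1_X\otimes I_n$. Put
\[
\Phi_0(T)_H=\lim_{n\to\omega}I_n^*\,\tilde\kappa(T)_{\Gamma(H)}\,I_n,\qquad T\in W(H_*).
\]
This is a ucp map which fixes $B$, and its values commute with $B$-intertwiners. For $\xi,\eta\in F(X)$ we have $(1_X\otimes I_n)L_\eta=L_\eta I_n$, so
\[
L_\xi^*\,\Phi_0(T)_{X\otimes H}\,L_\eta=\Phi_0(T^{\xi,\eta})_H .
\]
Letting $H$ run through $\fo$, we obtain a map $\Phi_0:W(H_*)\to M_\fo$. Its range commutes with $\cO_2$, because $\cO_2$ acts by $B$-intertwiners.

\emph{Step 3.} By nuclearity of $\cO_2$ and Arveson's theorem, there are ucp maps $\chi_m:\cB(H_\sigma)\to M_{k_m}(\mathbb C)$ and $\varphi_m:M_{k_m}(\mathbb C)\to\cO_2$ with $\varphi_m\chi_m\sigma(x)\to x$ for all $x\in\cO_2$. Since $\Phi_0$ and $\varphi_m$ have commuting ranges, their product is a ucp map
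\[
\Phi_0\cdot\varphi_m:W(H_*)\otimes M_{k_m}(\mathbb C)\to M_\fo .
\]
Now $M_{\fo_{*,\sigma}}=\prod_Y\cB((Y\otimes H_*)\otimes H_\sigma)$, and we define
\[
\Phi=\lim_{m\to\omega}\,(\Phi_0\cdot\varphi_m)\circ(\id\otimes\chi_m).
\]
This map is ucp and fixes $\fB$. The operators $L_\xi$, $\xi\in F(X)$, commute with $\cO_2$. So $\Phi$ commutes with $T\mapsto T^{\xi,\eta}$ for $\xi,\eta\in F(X)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
The second statement is Lemmas \ref{lem:closure} and \ref{lem:separate}. The regular module category is amenable and $\cM$ is not, so no orbit $\fo_{t,\sigma}$ is free. Lemma \ref{lem:separate}, applied to the set of free orbits, then shows that every $\fo_{t,\sigma}$ lies in the non-amenable spectrum. Orbits of type (b) are free, and those of type (c) are excluded by Lemma \ref{lem:coisometric}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

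To pass from arbitrary compact spaces to those with dense isolated points, we use an observation going back to Pe\l czy\'nski (\cite{Pel}).

\begin{lemma}\label{lem:pel}
Every non-empty compact metrisable space $Z$ is the set of non-isolated points of a compact metrisable space $\widehat Z$ whose isolated points are dense. Moreover, $\widehat Z\cong\widehat{Z'}$ if and only if $Z\cong Z'$.
\end{lemma}

\begin{proof}
Let $(z_n)$ be a sequence in $Z$ all of whose tails are dense, and put
\[
\widehat Z=(Z\times\{0\})\cup\{(z_n,1/n):n\ge1\}\subset Z\times[0,1].
\]
A homeomorphism $\widehat Z\to\widehat{Z'}$ clearly restricts to one from $Z$ onto $Z'$.

Conversely, let $h:Z\to Z'$ be a homeomorphism. We match the isolated points by going back and forth. At an odd step $n$, take the first unmatched isolated point $x\in\widehat Z$ and a point $z\in Z$ nearest to it. Match $x$ with an unmatched isolated point within $1/n$ of $h(z)$. At even steps, do the same with $h^{-1}$. For each $r>0$, only finitely many isolated points lie at distance more than $r$ from $Z$ or $Z'$. So the resulting bijection extends $h$ continuously, and is a homeomorphism by compactness.
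\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\alpha_Z=\alpha^{\widehat Z}$. By Proposition \ref{prop:corner} and Lemma \ref{lem:pel}, this is an outer, $\cO_2$-absorbing action on $\cO_2$, and homeomorphic spaces give cocycle conjugate actions.

Suppose that $\alpha_Z$ and $\alpha_{Z'}$ are cocycle conjugate. Then so are their stabilisations $\beta_{\widehat Z}$ and $\beta_{\widehat{Z'}}$. It is thus enough to recover $L$ from the non-amenable spectrum $(\Omega,\prec)$ of $\beta_L$.

By Theorem \ref{thm:spectrum}, $\fo_{t,\sigma}\prec\{\fo_{t',\sigma'}\}$ if and only if $t=t'$. This is an equivalence relation on $\Omega$ whose classes are the points of $L$. By the same theorem, a subset of $L$ is closed if and only if its preimage $\cS\subset\Omega$ contains every $\fo\in\Omega$ with $\fo\prec\cS$. Hence $\widehat Z\cong\widehat{Z'}$, and so $Z\cong Z'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
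Let $\delta=\sqrt\lambda$, and apply Theorem \ref{thm:A} to $\cT_{\ev}$, as we may by Proposition \ref{prop:podles}. The object $Q=X\otimes X$ is a connected Q-system in $\cT_{\ev}$. By \cite{CHJP}, the bimodule $\alpha_Z(Q)$ is a unital $\C$-algebra $N_Z\supset\cO_2$, with a conditional expectation of index $\lambda$. Since $\alpha_Z$ is outer, the inclusion is irreducible and has principal graph $A_\infty$.

A finite index extension of a simple unital $\C$-algebra is a finite direct sum of simple algebras (\cite{Iz}). So $N_Z$ is simple, by irreducibility. It is nuclear, being the range of a conditional expectation on the basic construction, which is Morita equivalent to $\cO_2$. It has $\cO_2$ as a tensor factor because $\alpha_Z$ does. Hence $N_Z\cong\cO_2$ by \cite{KP}.

A cocycle conjugacy between $\alpha_Z$ and $\alpha_{Z'}$ gives an isomorphism of the inclusions. Conversely, an isomorphism of the inclusions preserves the conditional expectations, which are unique by irreducibility. It therefore gives an automorphism of $\cO_2$ and a compatible unitary $\alpha_Z(Q)\to\alpha_{Z'}(Q)$ that preserves the multiplication and the unit.

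The morphisms between tensor powers of $Q$ in $\cT_{\ev}$ are generated, under composition and tensor products, by the multiplication, the unit and their adjoints. So the tensor powers of this unitary form a natural and monoidal family. Every object of $\cT_{\ev}$ is a subobject of a finite sum of powers of $Q$, so the family extends to a cocycle conjugacy. The result now follows from Theorem \ref{thm:A}.
\end{proof}

\end{document}
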